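# On the Exact Range of the Interpolation Formula for Tensor Products of Banach Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kouba proved that
$$[E_0\hat\otimes F_0,E_1\hat\otimes F_1]_\theta=[E_0,E_1]_\theta\hat\otimes[F_0,F_1]_\theta$$
for spaces of type 2 and for 2-convex lattices. We show that the best constant in the type 2 case is
$$(T_2(E_0)T_2(F_0))^{1-\theta}(T_2(E_1)T_2(F_1))^\theta,$$
and we find the best constant for lattices up to an absolute factor. We prove a converse: every separable space that is not of type 2 is an endpoint of a pair, with $\ell_4$ at the other end, for which the formula fails when $F_0=F_1=\ell_2$. Finally, for any number of $\ell_p$ factors, we determine all exponents for which the formula holds. This settles the cases left open by Bayart, Pellegrino and Rueda and by Galicer, Mansilla and Muro.

## 1. Introduction, notation and background

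Scalars are complex, $0<\theta<1$, and $p'$ is the conjugate of $p$. We write $\hat\otimes$ and $\check\otimes$ for the completed projective and injective tensor products. A *pair* $\mathbf E=(E_0,E_1)$ is an interpolation pair with dense intersection, and $E_\theta=[E_0,E_1]_\theta$. A finite-dimensional pair is a vector space with two norms. A single space $F$ is identified with $(F,F)$.

Our subject is the formula
$$[E_0\hat\otimes F_0,E_1\hat\otimes F_1]_\theta=E_\theta\hat\otimes F_\theta. \tag{1.1}$$
For $s\in\{0,\theta,1\}$, let $\|U\|_s$ be the norm of a tensor in $E_s\hat\otimes F_s$. Let $\|U\|_{[\theta]}$ be its norm in the left side of (1.1). Bilinear interpolation gives $\|U\|_{[\theta]}\le\|U\|_\theta$. We denote by $K_\theta(\mathbf E,\mathbf F)$ the least $K\le\infty$ such that
$$\|U\|_\theta\le K\|U\|_{[\theta]},\qquad U\in(E_0\cap E_1)\otimes(F_0\cap F_1).$$
The same definition applies to more than two factors.

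In finite dimensions, $K$ is also the best constant in
$$\|B\|_{[\mathcal L(E_0,F_0^*),\mathcal L(E_1,F_1^*)]_\theta}\le K\|B\|_{\mathcal L(E_\theta,F_\theta^*)}. \tag{1.2}$$
It is therefore the constant of the injective formula for the dual spaces. If $\|B\|_\theta$ is the norm of a form $B$ on the interpolated spaces, then for every $U$,
$$|\langle B,U\rangle|\le K\,\|B\|_\theta\,\|U\|_0^{1-\theta}\|U\|_1^\theta. \tag{1.3}$$

Kouba [K] proved (1.1) when each of the two pairs consists of type 2 spaces or of 2-convex lattices. His bounds contain the type and convexity constants to the power $2$, or $5/2$ for two pairs of lattices. Defant and Michels [DM] treated vector-valued lattices, with powers $5/2$ and $7/2$. They also record bounds with the power $1$ in the special case $\mathbf F=\ell_2$.

Examples where the formula fails, and formulas with one fixed factor, appear in [K, §5], [LM], [Mi1] and [Mi2]. Pisier [Pi4] gives an abstract description of $[\mathcal L(\ell_{p_0}),\mathcal L(\ell_{p_1})]_\theta$. For $d$-fold injective powers of $(\ell_{p_0},\ell_{p_1})$ with $d\ge3$, counterexamples are known when $p_0<d'<p_1$ [BPR], [GMM]. The range $p_0,p_1\le d'$ is posed as a question in [BPR], and the range $d'\le p_0,p_1\le2$ is left open in [GMM].

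We ask how large $K$ can be, whether type 2 is needed, and which $\ell_p$ spaces satisfy (1.1). These questions are answered in Theorems 2.4, 3.3 and 4.1.

Let $\gamma=(\gamma_k)$ be independent standard complex Gaussian variables. For $A:\ell_2^r\to V$ put $\ell(A)=(\mathbb E\|A\gamma\|^2)^{1/2}$. One has $\ell(AS)\le\ell(A)\|S\|$. The type 2 and cotype 2 constants are the best constants in
$$\ell(A)\le T_2(V)\Big(\sum\|Ae_k\|^2\Big)^{1/2},\qquad \Big(\sum\|Ae_k\|^2\Big)^{1/2}\le C_2(V)\,\ell(A).$$
This $T_2$ does not exceed the real Gaussian constant used in [K]. We write $M^{(2)}(X)$ for the 2-convexity constant of a lattice and $K_G$ for the complex Grothendieck constant. For these notions see [TJ].

We use duality, reiteration and Calderón's formula $[X_0(V_0),X_1(V_1)]_\theta=X_\theta(V_\theta)$ for finite-dimensional lattices $X_j$; see [BL], [C]. If $f$ is a bounded analytic function on the strip $0<\operatorname{Re}z<1$ with values in a finite-dimensional pair, then
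$$\|f(\theta)\|_{E_\theta}\le\Big(\int\|f(it)\|_{E_0}\,d\omega_0\Big)^{1-\theta}\Big(\int\|f(1+it)\|_{E_1}\,d\omega_1\Big)^\theta. \tag{1.4}$$
Here $\omega_0,\omega_1$ are absolutely continuous probability measures on $\mathbb R$ that depend only on $\theta$.

Section 2 contains the upper and lower estimates in finite dimensions. Section 3 passes to infinite dimensions and proves the converse. Section 4 treats $\ell_p$ spaces.

## 2. The finite-dimensional case

In this section a lattice is $\mathbb C^m$ with a norm for which the canonical basis is 1-unconditional. The space $X(V)$ is $V^m$ with the norm $\|(\|v_a\|)_a\|_X$.

**Theorem 2.1.** *Let $\mathbf X,\mathbf Y$ be finite-dimensional pairs of lattices, and let $\mathbf V,\mathbf W$ be finite-dimensional pairs. Put $E_j=X_j(V_j)$, $F_j=Y_j(W_j)$ and*
$$\tau_j=M^{(2)}(X_j)\,T_2(V_j)\,M^{(2)}(Y_j)\,T_2(W_j).$$
*Then $K_\theta(\mathbf E,\mathbf F)\le\kappa\,\tau_0^{1-\theta}\tau_1^\theta$, with the following values of $\kappa$.*

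1. *$\kappa=1$ if $\mathbf X=\mathbf Y=\mathbb C$.*
2. *$\kappa=2/\sqrt\pi$ if $\mathbf X=\mathbf W=\mathbb C$.*
3. *$\kappa=K_G$ if $\mathbf V=\mathbf W=\mathbb C$.*
4. *$\kappa=640$ in general.*

Cases 1–3 are those of [K], and case 4 is the main case of [DM]. The proof uses the analytic factorization of [K, §2] and [Pi2]. The gain comes from estimating the projective norm directly, without passing through the norm of Hilbert space factorization.

For $A=(A_a)_a:\ell_2^r\to X(V)$ put $\nu(A)=\|(\ell(A_a))_a\|_X$. Then
$$\nu(AS)\le\nu(A)\|S\|,\qquad \nu(A)\le M^{(2)}(X)T_2(V)\Big(\sum\|Ae_k\|^2\Big)^{1/2}. \tag{2.1}$$
We identify $\sum_k Ae_k\otimes Be_k$ with the matrix $A\,{}^tB$.

**Lemma 2.2.** *In each of the four cases, $\|A\,{}^tB\|_{X(V)\hat\otimes Y(W)}\le\kappa\,\nu(A)\nu(B)$.*

*Proof.* After factoring out diagonal maps, we may assume that $X,Y$ are $\ell_\infty$ spaces and that $\ell(A_a),\ell(B_b)\le1$ for all $a,b$.

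Case 1 follows from $A\,{}^tB=\mathbb E[A\gamma\otimes B\bar\gamma]$. In case 2, put $\psi=(\ell(B_b)\operatorname{sgn}(B_b\bar\gamma))_b$. Then $\|\psi\|_\infty\le1$ and $\mathbb E[A\gamma\otimes\psi]=\frac{\sqrt\pi}2A\,{}^tB$. Case 3 is Grothendieck's inequality.

For case 4 we adapt the classical truncation proof of that inequality. Let $\Gamma$ be the best constant for the given spaces, over all $r$. It is finite because the spaces are finite-dimensional. Let $\chi_a$ and $\chi'_b$ be the indicators of $\{\|A_a\gamma\|\le16\}$ and $\{\|B_b\bar\gamma\|\le16\}$. Insert
$$1=\chi_a\chi'_b+(1-\chi_a)+\chi_a(1-\chi'_b)$$
in the $(a,b)$ block $\mathbb E[A_a\gamma\otimes B_b\bar\gamma]$. The first resulting tensor has projective norm at most $256$.

The other two tensors have blocks $\mathbb E[h_aA_a\gamma\otimes h'_bB_b\bar\gamma]$, where $h_a,h'_b$ are indicators. Choose finitely many real orthonormal functions $\phi_l$ whose span contains all the $h_a\gamma_k$ and $h'_b\bar\gamma_k$. Put
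$$S_ae_l=\mathbb E[h_a\phi_l\gamma],\qquad S'_be_l=\mathbb E[h'_b\phi_l\bar\gamma].$$
By Parseval's identity the block equals $(A_aS_a)\,{}^t(B_bS'_b)$. Hölder's inequality gives $\|S_a\|\le\min(1,2^{1/4}\|h_a\|_4)$, and likewise for $S'_b$. Chebyshev's inequality gives $\|1-\chi_a\|_4\le1/4$ and $\|1-\chi'_b\|_4\le1/4$. Each of the two tensors thus has norm at most $0.3\,\Gamma$. Hence $\Gamma\le256+0.6\,\Gamma$. ∎

**Lemma 2.3.** *Let $\|U\|_{[\theta]}<1$. There are bounded analytic matrix functions $A,B$ on the strip such that $U=A(\theta)\,{}^tB(\theta)$, and such that at almost every point of the line $\operatorname{Re}z=j$ one has $A=PS$ and $B=QS'$ with*
$$\|S\|,\|S'\|\le1,\qquad \sum\|Pe_k\|_{E_j}^2\le1,\qquad\sum\|Qe_k\|_{F_j}^2\le1.$$

*Proof.* Take $f$ bounded, analytic and continuous up to the boundary, with $f(\theta)=U$ and $\|f(j+it)\|_j<1-\varepsilon$. At a boundary point $z_0$, write $f(z_0)=P_0\,{}^tQ_0$, where for each of $P_0,Q_0$ the squared column norms sum to less than $1-\varepsilon$. Near $z_0$ use the block matrices
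$$P=[\,P_0,\ \delta I\,],\qquad Q=[\,Q_0,\ \delta^{-1}\,{}^t(f(z)-f(z_0))\,],$$
where $\delta>0$ is small and independent of $z_0$. Partitioning the boundary into countably many small intervals, we obtain measurable $P,Q$ with $f=P\,{}^tQ$, with the required bounds, and with $\delta^2I\le PP^*\le CI$.

The Wiener–Masani theorem [H, Lecture XI] gives a bounded analytic $A$, with bounded analytic inverse, such that $AA^*=PP^*$ almost everywhere. Put $B={}^t(A^{-1}f)$. On the boundary, $R=A^{-1}P$ satisfies $RR^*=I$, $A=PR^*$ and $B=Q\,{}^tR$. ∎

*Proof of Theorem 2.1.* Let $U,A,B$ be as in Lemma 2.3, and let $\nu_s$ be the norm $\nu$ associated with $X_s(V_s)$. By (2.1), $\nu_j(A(j+it))\le M^{(2)}(X_j)T_2(V_j)$ almost everywhere. The map $A\mapsto(A_a\gamma)_a$ is an isometry from $\nu_s$ into $X_s(L_2(V_s))$. Calderón's formula and (1.4) therefore give
$$\nu_\theta(A(\theta))\le\big(M^{(2)}(X_0)T_2(V_0)\big)^{1-\theta}\big(M^{(2)}(X_1)T_2(V_1)\big)^\theta.$$
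The corresponding estimate holds for $B(\theta)$. Now apply Lemma 2.2 to $X_\theta(V_\theta)$ and $Y_\theta(W_\theta)$. ∎

**Theorem 2.4.** *Let $a_0,a_1,b_0,b_1>1$. The supremum of $K_\theta(\mathbf E,\mathbf F)$ over finite-dimensional pairs with $T_2(E_j)\le a_j$ and $T_2(F_j)\le b_j$ is exactly*
$$(a_0b_0)^{1-\theta}(a_1b_1)^\theta.$$
*In cases 2–4, the bound of Theorem 2.1 is optimal up to the factor $\kappa$.*

*Proof.* Only the lower bound remains. Fix $1<a<a_0$. For large $n$, define $p_0<2<p_1$ by
$$n^{1/p_0-1/2}=a,\qquad \frac{1-\theta}{p_0}+\frac\theta{p_1}=\frac12.$$
Both exponents tend to $2$ as $n\to\infty$. Take $\mathbf E=(\ell_{p_0}^n,\ell_{p_1}^n)$, $\mathbf F=\ell_2^n$ and $\Delta_n=\sum e_k\otimes e_k$. Then $\|\Delta_n\|_\theta=n$ and $\|\Delta_n\|_0\le n$. Averaging over signs gives $\|\Delta_n\|_1\le n^{1/p_1+1/2}$. Hence
$$\frac{\|\Delta_n\|_\theta}{\|\Delta_n\|_0^{1-\theta}\|\Delta_n\|_1^\theta}\ge a^{1-\theta}.$$
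For every space $V$ we have
$$T_2(\ell_{p_0}^n(V))\le a\,T_2(V),\qquad T_2(\ell_{p_1}^n(V))\le\sqrt{p_1-1}\,T_2(V).$$
The first inequality follows by comparison with $\ell_2^n(V)$, and the second from the Gaussian Kahane–Khintchine inequality.

Make the symmetric constructions for $a_1,b_0,b_1$. From the four examples form the iterated spaces $E_j=E_j^1(E_j^2(E_j^3(E_j^4)))$, and similarly $F_j$. For large $n$ they satisfy the prescribed type bounds, and $E_\theta=F_\theta=\ell_2^{n^4}$. The endpoint norms of $\Delta_{n^4}=\Delta_n^{\otimes4}$ are at most the products of the four endpoint norms, so the four ratios multiply. Let $a\uparrow a_0$, and similarly for the other three parameters.

These spaces are lattices, and their 2-convexity constants obey the same bounds. This proves the last assertion. ∎

The next theorem gives a lower bound for each individual space.

**Theorem 2.5.** *Let $G$ be an $n$-dimensional normed space and $2<q<\infty$. There is a second norm on $G$, giving a space $G_1$ isometric to $\ell_q^n$, such that for every $\theta$,*
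$$K_\theta((G,G_1),\ell_2^n)\ge\big(C_2(G^*)/2\big)^{e(\theta)},\qquad e(\theta)=\min\{1-\theta,\ \theta(1-2/q)\}.$$

*Proof.* Put $\rho=2/C_2(G^*)$. We first choose coordinates by a variational argument in the style of John's theorem. We then use widely spaced weights to make independent random phases appear on the line $\operatorname{Re}z=0$.

*Step 1: coordinates.* Choose $C>C_2(G^*)/\sqrt\pi$ and functionals $\phi_1,\dots,\phi_r$ spanning $G^*$ such that
$$\Big(\sum\|\phi_l\|^2\Big)^{1/2}\ge C\Big(\mathbb E\Big\|\sum\gamma_l\phi_l\Big\|^2\Big)^{1/2}.$$
Among the Hilbertian norms $|\cdot|\le\|\cdot\|_G$, take one that minimizes $\sum|\phi_l|_*^2$, where $|\cdot|_*$ is the dual norm. The minimum is attained because the $\phi_l$ span $G^*$. Scale the $\phi_l$ so that this minimum is $1$.

Identify $G$ with $\mathbb C^n$ through an orthonormal basis in which $M=\sum\phi_l\phi_l^*$ is diagonal. Its entries $\mu_k$ are positive and sum to $1$.

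If $u:G\to\ell_2^n$ is a contraction, then $Q_t=(1-t)I+tu^*u$ defines an admissible norm for $0\le t<1$. Thus $\operatorname{tr}(Q_t^{-1}M)\ge1$. Differentiating at $t=0$ gives
$$\sum\mu_k|ue_k|^2\le1. \tag{2.2}$$

The vector $\sum\gamma_l\phi_l$ has the distribution of $(\sqrt{\mu_k}\gamma_k)_k$, and $\sum\|\phi_l\|^2\le1$. Averaging out the moduli $|\gamma_k|$, we get
$$\int_{\mathbb T^n}\|(\sqrt{\mu_k}\zeta_k)_k\|_{G^*}\,d\zeta\le\frac2{\sqrt\pi\,C}<\rho. \tag{2.3}$$

*Step 2: the second norm.* Fix rationally independent real numbers $\beta_1,\dots,\beta_n$. Put $w_k=e^{\lambda\beta_k}$, with $\lambda$ to be chosen. Define
$$\|y\|_{G_1}=\|(w_ky_k/\sqrt{\mu_k})_k\|_{L_q(\mu)},\qquad u_zy=(w_k^zy_k)_k,\qquad f(z)=\sum\mu_kw_k^{-z}e_k\otimes e_k.$$
With $G_0=G$, the operators $u_{j+it}:G_j\to\ell_2^n$ are contractions for $j=0,1$.

By (2.2) and duality, $\|f(it)\|_0\le1$. Also, $f(z)$ is the average over signs of
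$$\Big(\sum\epsilon_k\sqrt{\mu_k}\,w_k^{-z}e_k\Big)\otimes\Big(\sum\epsilon_k\sqrt{\mu_k}\,e_k\Big),$$
so $\|f(1+it)\|_1\le1$. Since $\langle u_\theta,f(\theta)\rangle=1$, it follows that
$$1\le K_\theta((G,G_1),\ell_2^n)\,\|u_\theta:G_\theta\to\ell_2^n\|. \tag{2.4}$$

*Step 3: choice of $\lambda$.* Let $\sigma=q'/2\in(1/2,1)$. Let $b$ be a unit vector of $\ell_2^n$ with no zero coordinate. Write $b_k=\sqrt{\mu_k}\,\eta_kr_k$ with $|\eta_k|=1$ and $r_k>0$, and put
$$\Phi(z)=\big(\sqrt{\mu_k}\,\eta_k\,r_k^{z/\sigma}w_k^z\big)_k\in G^*.$$
Then $\Phi(\sigma)={}^tu_\sigma b$ and $\|\Phi(1+it)\|_{G_1^*}=(\sum\mu_kr_k^2)^{1/q'}=1$.

On the other line, $\Phi(it)=(\sqrt{\mu_k}\zeta_k(t))_k$, where
$$\zeta_k(t)=\eta_k\exp\big(it(\lambda\beta_k+\sigma^{-1}\log r_k)\big).$$
Let $\omega_0$ be the measure in (1.4) for the point $\sigma$. By rational independence and the Riemann–Lebesgue lemma, every nontrivial character of $\mathbb T^n$, evaluated at $\zeta(t)$, has $\omega_0$-integral tending to $0$ as $\lambda\to\infty$. So the distribution of $\zeta(t)$ converges weakly to Haar measure. By (1.4) and (2.3),
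$$\limsup_{\lambda\to\infty}\|{}^tu_\sigma b\|_{G_\sigma^*}\le\Big(\frac2{\sqrt\pi\,C}\Big)^{1-\sigma}<\rho^{1-\sigma}.$$
Apply this to a sufficiently fine finite net of such vectors $b$. We obtain a $\lambda$ for which $\|u_\sigma:G_\sigma\to\ell_2^n\|\le\rho^{1-\sigma}$.

*Step 4: all values of $\theta$.* The operator $u_{\sigma+it}$ differs from $u_\sigma$ by a unitary map of $\ell_2^n$. Interpolate the family $u_z$ on the strips over $[0,\sigma]$ and $[\sigma,1]$, using reiteration. Since $(1-\sigma)/\sigma=1-2/q$, this gives $\|u_\theta:G_\theta\to\ell_2^n\|\le\rho^{e(\theta)}$ for every $\theta$. The theorem follows from (2.4). ∎

## 3. The infinite-dimensional case

As in [K], a pair of lattices now consists of two Banach function lattices over one $\sigma$-finite measure space, in both of which the simple functions are dense. For such a pair, $E$ denotes the space of simple functions. For any other pair, $E=E_0\cap E_1$. The space $F$ is defined in the same way.

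**Theorem 3.1.** *In cases 1–3, the bound of Theorem 2.1 holds in any dimension.*

Assume that the constants in the bound are finite. Then every operator $E_j\to F_j^*$ factors through a Hilbert space, and the two projective products form a pair inside $(E_0+E_1)\check\otimes(F_0+F_1)$. See the proof of [K, Theorem 4.4].

**Lemma 3.2.** *The space $E\otimes F$ is dense in $(E_0\hat\otimes F_0)\cap(E_1\hat\otimes F_1)$.*

*Proof.* Simple functions are dense in the intersection of a pair of lattices. Indeed, given a simple approximant for each norm, choose at each point the closer of the two values. We may thus take $E=E_0\cap E_1$ and $F=F_0\cap F_1$.

By the Hahn–Banach theorem, it suffices to prove the following. If bounded forms $B_j$ on $E_j\times F_j$ have the same restriction $B$ to $E\times F$, then they agree on each $U$ in the intersection.

There are Hilbertian seminorms $|\cdot|_j\le C\|\cdot\|_{E_j}$ with $|B(x,y)|\le|x|_j\|y\|_{F_j}$. Let $H$ be the Hilbert space generated by $E$ with $|x|^2=|x|_0^2+|x|_1^2$. Write $|h|_0^2=\langle ah,h\rangle$ with $0\le a\le1$. The form $B$ extends to $H\times F$ and vanishes on $\ker a$ and on $\ker(1-a)$.

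For $k\in\mathbb Z$, let $H_k$ be the spectral subspace of $a$ for the set $\{t:2^k\le t/(1-t)<2^{k+1}\}$. On $H_k$, each $|\cdot|_j$ is within a factor $\sqrt2$ of a positive multiple of $|\cdot|$. Let $\pi$ run through the orthogonal projections onto finite sums of finite-dimensional subspaces of the $H_k$. Then $|\pi h|_j\le\sqrt2\,|h|_j$.

Each form $B(\pi x,y)$ is a finite sum of products of functionals on $E_0+E_1$ and $F_0+F_1$. Its two extensions therefore agree on $U$. These forms are uniformly bounded on $E_j\times F_j$ and converge pointwise to $B$. Passing to the limit proves the claim. ∎

*Proof of Theorem 3.1.* Let $U\in E\otimes F$ and $\|U\|_{[\theta]}<1$. By Lemma 3.2 and Stafney's lemma [S, Lemma 2.5], there is an analytic function with value $U$ at $\theta$, with boundary norms less than $1$, and with values in a finite-dimensional subspace $L\subset E\otimes F$.

Choose nearly optimal representations, inside $E\otimes F$, of finite nets in the two unit spheres of $L$. This gives finite-dimensional $G\subset E$ and $H\subset F$ such that $L\subset G\otimes H$ and
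$$\|v\|_{G_j\hat\otimes H_j}\le(1+\varepsilon)\|v\|_{E_j\hat\otimes F_j}\qquad(v\in L,\ j=0,1).$$
Here $G_j,H_j$ carry the induced norms. In the lattice cases we take spans of disjoint indicators. Then
$$\|U\|_{E_\theta\hat\otimes F_\theta}\le\|U\|_{G_\theta\hat\otimes H_\theta}\le(1+\varepsilon)K_\theta(\mathbf G,\mathbf H).$$
Type constants pass to subspaces and convexity constants pass to sublattices, so Theorem 2.1 applies. ∎

We now prove the converse.

**Theorem 3.3.** *Let $X$ be a separable Banach space that is not of type 2, and let $2<q<\infty$. There is a dense, continuously embedded subspace $E_1\subset X$, isometric to $\ell_q$ in its own norm, such that for every $\theta$,*
$$[X\hat\otimes\ell_2,E_1\hat\otimes\ell_2]_\theta\ne[X,E_1]_\theta\hat\otimes\ell_2.$$
*Consequently, a separable space $E_0$ has type 2 if and only if (1.1) holds for all pairs $(E_0,E_1)$ and $(F_0,F_1)$ in which $E_1,F_0,F_1$ have type 2.*

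**Lemma 3.4.** *Let $P$ project $X$ onto a finite-dimensional subspace $Z$. Let $Z_0$ be $Z$ with the induced norm, let $Z_1$ be $Z$ with a larger norm, and let $0<\eta<1$. There is $\delta>0$ with the following property. Suppose that $E_1=Z_1\oplus_qR$ is contractively contained in $X$ and that $\|R\to X\|\le\delta$. Then*
$$\|P:[X,E_1]_\theta\to Z_\theta\|\le4\qquad(\eta\le\theta<1).$$

*Proof.* Let $D=\|Z_0\to Z_1\|$. Decrease $\eta$ so that $D^\eta\le2$. Choose $\delta<1$ such that
$$\|I-P\|\,\delta^\eta\le1,\qquad D\|P\|\,\delta\le\tfrac12. \tag{3.1}$$
Let $f$ be a Calderón function for $(X,E_1)$ of norm at most $1$. Then $\|f(z)\|_X\le1$ throughout the strip. The three lines theorem in $X/Z$ gives $\operatorname{dist}(f(\eta+it),Z)\le\delta^\eta$. Hence $\|Pf(\eta+it)\|_X\le2$, and so $\|Pf(\eta+it)\|_{Z_\eta}\le4$. Also $\|Pf(1+it)\|_{Z_1}\le1+D\|P\|\delta\le2$. Reiteration finishes the proof. ∎

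*Proof of Theorem 3.3.* A space that is not of type 2 has finite-dimensional subspaces $G$ with $C_2(G^*)$ arbitrarily large. This is clear if it contains the spaces $\ell_1^n$ uniformly. Otherwise it is $K$-convex by Pisier's theorem [Pi1], and then $T_2(G)\le c\,C_2(G^*)$ for all its finite-dimensional subspaces, with $c$ independent of $G$ (see [TJ]).

Adjoining one vector to $G$ reduces $C_2(G^*)$ by a factor of at most $2$, since hyperplanes of a finite-dimensional space are 2-complemented.

Let $(x_k)$ be dense in $X$. Start with $Z^0=\{0\}$, $P_0=0$ and $\delta_0=1$. Suppose that $Z^{k-1}$, a projection $P_{k-1}$ onto it, and $\delta_0,\dots,\delta_{k-1}$ have been chosen. The space $\ker P_{k-1}$ has finite codimension, so it is not of type 2. It therefore contains a finite-dimensional $G^k$ with
$$(I-P_{k-1})x_k\in G^k,\qquad C_2((G^k)^*)\ge2\big(k\|I-P_{k-1}\|\big)^k.$$
Give $G^k$ the second norm of Theorem 2.5. Multiplying this norm by a constant does not change $K_\theta$, so we may arrange that
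$$\|G_1^k\to X\|\le2^{-k}\min_{l<k}\delta_l.$$
Put $Z^k=Z^{k-1}\oplus G^k$, with second norm $Z_1^k=Z_1^{k-1}\oplus_qG_1^k$. Choose a projection $P_k$ onto $Z^k$. Let $\delta_k$ be the number chosen in the proof of Lemma 3.4 for $\eta=1/(k+1)$.

The space $E_1=(\bigoplus_kG_1^k)_q$ is isometric to $\ell_q$. The summation map $J:E_1\to X$ is a contraction with dense range, and it has norm at most $\delta_k$ on $R_k=(\bigoplus_{l>k}G_1^l)_q$.

It is also injective. Suppose $Jx=0$, and write $x=z+r$ with $z\in Z^k$ and $r\in R_k$. Then $z=-P_kJr$, so (3.1) gives $\|z\|_{E_1}\le\frac12\|x\|_{E_1}$. Letting $k\to\infty$ gives $x=0$. We identify $E_1$ with its image.

Fix $\theta$ and take $k$ large. By Lemma 3.4, $(I-P_{k-1})P_k$ maps $[X,E_1]_\theta$ into $G_\theta^k$ with norm at most $4\|I-P_{k-1}\|$. It is the identity on $G^k$, and the inclusions $G_0^k\to X$ and $G_1^k\to E_1$ are contractions. Hence
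$$K_\theta((X,E_1),\ell_2)\ge\frac{K_\theta(\mathbf G^k,\ell_2)}{4\|I-P_{k-1}\|}\ge\frac k4$$
as soon as $k\,e(\theta)\ge1$. So this constant is infinite, and by the open mapping theorem the two spaces differ.

The final assertion follows from this and Kouba's theorem, since $\ell_q$ has type 2. ∎

*Remark.* The theorem applies to $X=c_0$, although $c_0$ is a 2-convex lattice. In the lattice case of (1.1), the two endpoints must share their lattice structure. We have not determined whether $q=2$ can be allowed in Theorem 3.3, nor the best $\kappa$ in cases 2–4 of Theorem 2.1.

## 4. Applications to $\ell_p$ spaces

Consider finitely many pairs $(\ell_{p_0^k},\ell_{p_1^k})$, with exponents in $[1,\infty]$ and with $c_0$ in place of $\ell_\infty$. Let $K(n)$ be the constant of their $n$-dimensional sections. The coordinate projections are contractive and converge strongly to the identity. Hence the projective formula holds if and only if $\sup_nK(n)<\infty$. By duality of the sections, the same condition is equivalent to the injective formula for the conjugate exponents.

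We call a factor *constant* if its two exponents are equal. Since $\ell_1^n\hat\otimes Z=\ell_1^n(Z)$, a constant factor $\ell_1$ does not affect $K(n)$.

**Theorem 4.1.** *Delete all constant factors $\ell_1$. The formula*
$$\Big[\widehat{\bigotimes}_k\ell_{p_0^k},\ \widehat{\bigotimes}_k\ell_{p_1^k}\Big]_\theta=\widehat{\bigotimes}_k\ell_{p_\theta^k}$$
*holds if and only if the remaining factors satisfy one of these conditions.*

1. *There is at most one factor, or all factors are constant.*
2. *There are two factors, and all four exponents are at least $2$.*
3. *There are two factors. One is constant, equal to $\ell_p$ with $1<p<2$, and the other is $(\ell_{q_0},\ell_{q_1})$ with $q_0,q_1>p'$.*

*In particular, the answer does not depend on $\theta$.*

Sufficiency in case 2 is Kouba's theorem. Sufficiency in case 3 is a one-sided formula of the kind studied in [Mi1]. It follows from the factorization method of [Pi3], and we claim no novelty for it. Our contribution is that the list is complete.

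In the lemmas below, $K$ stands for $\sup_nK(n)$, and $C,c$ are positive constants that depend only on the exponents. Replacing a counting measure by a multiple of itself does not change $K$. Removing a factor cannot increase $K$, as one sees by fixing a basis vector in that factor.

**Lemma 4.2.** *Suppose there are $h+1$ factors, where $h\in\{1,2\}$. Let the first be $(\ell_{p_0},\ell_{p_1})$, and put $\alpha_s=1/p_s'$. Assume that $\alpha_0\ne\alpha_1$, that $\min(\alpha_0,\alpha_1)<h/2$, and that no other factor is a constant $\ell_1$. Then $K=\infty$.*

*Proof.* Choose $\alpha<h/2$ strictly between $\alpha_0$ and $\alpha_1$. For large $m$, put $N=\lceil m^{h/(2\alpha)}\rceil\ge m$ and $r=h/\alpha_\theta\in(1,\infty)$. There is an $N\times m$ matrix $G=(g_{ik})$ of signs with
$$\|G:\ell_2^m\to\ell_r^N\|\le C\max(m^{1/2},N^{1/r}).$$
For $r\ge2$ this is the theorem of Bennett, Goodman and Newman [BGN]. For $r<2$ it follows from the case $r=2$ and Hölder's inequality.

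Realize the other $h$ factors on the uniform probability space $\{-1,1\}^m$, with coordinate functions $\epsilon_k$. Put $S_i=\sum_kg_{ik}\epsilon_k$ and
$$B(x,f_1,\dots,f_h)=\sum_{i=1}^Nx_i\prod_{l=1}^h\mathbb E(f_lS_i).$$
The interpolated exponent $q$ of each of these factors exceeds $1$. Khintchine's inequality and duality give $\|(\mathbb Ef\epsilon_k)_k\|_2\le C\|f\|_q$. By Hölder's inequality,
$$\|B\|_\theta\le C\|G:\ell_2^m\to\ell_r^N\|^h\le CN^{\max(\alpha,\alpha_\theta)}.$$

Let $L=(2\log(24N))^{1/2}$, and let $\chi$ be the indicator of $\{\max_i|S_i|\le L\sqrt m\}$. Hoeffding's inequality gives $\mathbb P(\chi=0)\le1/12$. Since $\mathbb ES_i^4\le3m^2$, we get $\mathbb E\chi S_i^2\ge m/2$. Thus the tensor $U=\sum_ie_i\otimes(\chi S_i)^{\otimes h}$ satisfies
$$\langle B,U\rangle\ge N(m/2)^h.$$

The definition of $U$ gives $\|U\|_j\le N(L\sqrt m)^h$. Expanding each $S_i$ writes $U$ as a sum of $m^h$ elementary tensors, each of norm at most $N^{1-\alpha_j}$. Together these bounds give
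$$\|U\|_j\le CL^hm^hN^{1-\max(\alpha,\alpha_j)}.$$
By (1.3), $K\ge cL^{-h}N^\varepsilon$, where
$$\varepsilon=(1-\theta)\max(\alpha,\alpha_0)+\theta\max(\alpha,\alpha_1)-\max(\alpha,\alpha_\theta).$$
The convex function $\max(\alpha,\cdot)$ is not affine between $\alpha_0$ and $\alpha_1$, so $\varepsilon>0$. Let $m\to\infty$. ∎

In the next two lemmas there are two factors: a constant $\ell_p$ with $1<p<2$, and $(\ell_{q_0},\ell_{q_1})$ with $2\le q_0<q_1\le\infty$. Put $s_j=q_j'$ and $s_\theta=q_\theta'$, so that $s_1<s_\theta<s_0$.

**Lemma 4.3.** *If $s_\theta\ge p$, then $K=\infty$.*

*Proof.* If $s_\theta=p$, use the diagonal tensor, as in [BPR]. With $B=U=\Delta_n$ we have
$$\|B\|_\theta=1,\qquad\|U\|_0\le n,\qquad\|U\|_1\le n^{1+1/p-1/s_1}.$$
So (1.3) gives $K\ge n^{\theta(1/s_1-1/p)}$, which is unbounded.

Now let $s_\theta>p$. Write $q=q_\theta$ and $\tau=(1/p+1/q)^{-1}<1$. For an integer $D\ge2$, put $D'=\lceil D^{p'/s_\theta}\rceil$. Choose $\varepsilon>0$ with $\varepsilon^{1-\tau}(D+D')\le1$. By [FLSUW], there is a finite bipartite graph whose left vertices have degree $D$, whose right vertices have degree $D'$, and whose girth exceeds $\varepsilon^{-p}+\varepsilon^{-q}$. Let $B=U$ be its biadjacency matrix, and let $e$ be its number of edges.

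Take nonnegative unit vectors $x\in\ell_p$ and $y\in\ell_q$, indexed by the left and right vertices respectively. On an edge $(i,l)$ with $\min(x_i,y_l)\le\varepsilon$,
$$x_iy_l\le\varepsilon^{1-\tau}(x_iy_l)^\tau\le\varepsilon^{1-\tau}(x_i^p+y_l^q).$$
These edges contribute at most $1$ to $B(x,y)$.

The other edges involve at most $\varepsilon^{-p}+\varepsilon^{-q}$ vertices, so they form a forest. Root its components, and divide the edges according to the side on which the parent lies. Each class is a union of vertex-disjoint stars. Since $1/p+1/q\ge1$, Hölder's inequality bounds the two contributions by $D^{1/s_\theta}$ and $(D')^{1/p'}$. Hence $\|B\|_\theta\le4D^{1/s_\theta}$.

Decomposing $U$ over the right vertices, and then over the left vertices, gives
$$\|U\|_0\le e\,(D')^{-1/p'}\le e\,D^{-1/s_\theta},\qquad\|U\|_1\le e\,D^{-1/s_1}.$$
As $\langle B,U\rangle=e$, inequality (1.3) yields $K\ge\frac14D^{\theta(1/s_1-1/s_\theta)}$. Let $D\to\infty$. ∎

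**Lemma 4.4.** *If $s_\theta<p\le s_0$, then $K=\infty$.*

*Proof.* Let $\xi_k$ be independent standard symmetric $p$-stable variables on $[0,1]$. For $1\le s<p$, the norm $\|\sum c_k\xi_k\|_s$ is equivalent to $\|c\|_p$. Put
$$\Lambda_n=\Big\|\Big(\sum_{k\le n}|\xi_k|^p\Big)^{1/p}\Big\|_{s_\theta}<\infty.$$
Since $\mathbb E|\xi_1|^p=\infty$, the strong law of large numbers and Fatou's lemma give $\Lambda_n/n^{1/p}\to\infty$.

Consider the linear map $\Psi T=(Te_k)_{k\le n}$ from $\mathcal L(\ell_p^n,L_s)$ to $L_s(\ell_p^n)$. For $s=s_0\ge p$, Minkowski's inequality gives $\|\Psi\|\le n^{1/p}$. For $s=s_1$, stability and Fubini's theorem give
$$\|\Psi T\|\le C\Big(\mathbb E\Big\|\sum\xi_kTe_k\Big\|_{s_1}^{s_1}\Big)^{1/s_1}\le C\Lambda_n\|T\|.$$
Suppose $K<\infty$. By (1.2) and interpolation,
$$\|\Psi T\|_{L_{s_\theta}(\ell_p^n)}\le CK\,n^{(1-\theta)/p}\Lambda_n^\theta\,\|T:\ell_p^n\to L_{s_\theta}\|.$$
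This holds first when the $Te_k$ are step functions on a uniform partition, and then for all $T$ by approximation. Taking $Te_k=\xi_k$, we find that $\Lambda_n/n^{1/p}$ is bounded, a contradiction. ∎

*Proof of Theorem 4.1.* Case 1 is immediate. In case 2, Theorem 2.1 gives $K\le K_G$.

In case 3, put $s_j=q_j'$ and $s_\theta=q_\theta'$. Choose $r$ with $\max(s_0,s_1)<r<p$, and put $1/t_j=1/s_j-1/r$ and $1/t_\theta=1/s_\theta-1/r$. By Maurey's factorization theorem [M], every $T:\ell_p^n\to\ell_{s_\theta}^n$ can be written as $T=DS$, where $D$ is positive and diagonal and
$$\|S:\ell_p^n\to\ell_r^n\|\le C\|T\|,\qquad\|D\|_{t_\theta}\le1.$$
The analytic family $D^{t_\theta((1-z)/t_0+z/t_1)}S$ proves (1.2) with the constant $C$.

Conversely, suppose that $K<\infty$, that at least two factors remain, and that some factor is not constant. If three or more remain, keep a nonconstant factor and two others. Lemma 4.2 with $h=2$ then gives a contradiction. So exactly two remain.

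By Lemma 4.2 with $h=1$, each nonconstant factor has both exponents at least $2$. Unless we are in case 2, one factor is therefore a constant $\ell_p$ with $1<p<2$. After interchanging the endpoints if necessary, the other has $2\le q_0<q_1$. Lemmas 4.3 and 4.4 exclude $q_0'\ge p$. Thus $q_0,q_1>p'$, which is case 3. ∎

Taking all factors equal, we answer the questions of [BPR] and [GMM].

**Corollary 4.5.** *Let $d\ge2$, and let $p_0,p_1\in[1,\infty]$ be distinct. The identity*
$$\big[\check\otimes^d\ell_{p_0},\ \check\otimes^d\ell_{p_1}\big]_\theta=\check\otimes^d\ell_{p_\theta}$$
*holds if and only if $d=2$ and $p_0,p_1\le2$. The projective identity holds if and only if $d=2$ and $p_0,p_1\ge2$.*
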